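\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\En}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\NSW}{\mathsf{NSW}}
\newcommand{\AlgA}{\mathsf{LorMatch}}
\newcommand{\AlgS}{\mathsf{LocReMatch}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\opt}{opt}

\title{Approximating Lorentzian and Nash Welfare\\ under Matroid Constraints through (Re)Matchings}
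\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider choosing an independent set of a matroid so as to maximize the $d$-th root of a multiaffine, degree-$d$ polynomial in the agents' valuations. Nash social welfare ($\NSW$) and determinant maximization are the best known cases. A constant-factor algorithm was recently found for real stable polynomials and additive valuations. The larger class of Lorentzian, or completely log-concave, polynomials remained open. For submodular valuations, we know of no constant factor under general matroid constraints even for $\NSW$.

We settle both cases. For every Lorentzian polynomial and every matroid, we give a randomized $(2\ee+\eps)$-approximation when valuations are additive. For real stable polynomials we give a constant-factor approximation when valuations are submodular, even if each agent also has a matroid constraint of her own. The starting point for the submodular case is the idea of Garg, Kulkarni and Kulkarni of treating high valued items by a provisional matching that is later released and chosen again.

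For submodular $\NSW$ our algorithm is deterministic. Its factor is $4+\eps$ under an arbitrary matroid on agent--item pairs, and $6+\eps$ when the agents also have their own matroids.
\end{abstract}

\section{Introduction}\label{sec:intro}
This paper concerns welfare maximization under a matroid constraint. A set $E$ of $m$ elements is partitioned into sets $E_1,\dots,E_n$, one for each of $n$ agents. Agent $i$ has a valuation $v_i:2^{E_i}\to\R_+$, and for $S\subseteq E$ we write $v(S)=(v_i(S\cap E_i))_{i\in[n]}$. We are also given a matroid $\M$ on $E$ and a \emph{welfare polynomial} $g$ in $n$ variables, which is homogeneous of degree $d\ge1$, is multiaffine, and has nonnegative coefficients. The goal is to solve
\begin{equation}\label{eq:problem}
\max\ \big\{\, g(v(S))^{1/d}\ :\ S\text{ is independent in }\M \,\big\}.
\end{equation}

Two well studied problems have this form. If the elements are agent--item pairs, $\M$ allows each item to be used once, and $g$ is the product of its variables, then \eqref{eq:problem} is the Nash social welfare ($\NSW$) problem. If each agent owns one element of value $1$ and $g(z)=\det(\sum_i z_iu_iu_i^\top)$ for vectors $u_i\in\R^d$, then it is determinant maximization, also called $D$-optimal design. The problem is $\mathsf{APX}$-hard already for additive $\NSW$~\cite{Lee17}, so a constant factor is the most one can expect. For the value of $g$ itself, this means a factor $\ee^{O(d)}$.

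The product and the determinant are \emph{real stable} polynomials. Inequalities for such polynomials have long been used to estimate the optimal value~\cite{NS16,AO17,SV17}. Anari, Oveis Gharan and Vinzant~\cite{AOV18} extended these inequalities to \emph{completely log-concave} polynomials, which in the homogeneous case are the \emph{Lorentzian} polynomials of Br\"and\'en and Huh~\cite{BH20}. Finding a good solution turned out to be harder than estimating its value. Constant factors for determinants were obtained only this year, first for partition matroids~\cite{SV26,BX26}, and then for all matroids and all real stable polynomials~\cite{IR26}. The last paper also treats weighted basis polynomials of matroids, as a step toward the completely log-concave case, which it leaves open.

A separate line of work deals with submodular valuations, for the product only. Garg, Kulkarni and Kulkarni~\cite{GKK20} obtained the first factor independent of the number of items. They set aside high valued items by matchings, allocate the other items, and then release and re-match the items set aside. This scheme later gave constant factors~\cite{GHV21,LV21,GHLVV23}, also when each agent has a capacity~\cite{GSVVY24}. We know of no such result for general matroid constraints.

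We give two algorithms. $\AlgA$ resolves the Lorentzian case. $\AlgS$ carries the scheme of \cite{GKK20} over to arbitrary matroids and all real stable polynomials, with $\AlgA$ as its matching routine.

\subsection{Model}\label{sec:model}
Valuations are monotone and satisfy $v_i(\emptyset)=0$. We write $v_i(S)$ for $v_i(S\cap E_i)$, and $v_i(j\mid S)=v_i(S+j)-v_i(S)$. A valuation is \emph{additive} if $v_i(j\mid S)=v_i(j)$ for $j\notin S$, and \emph{submodular} if $v_i(j\mid S)$ is nonincreasing in $S$. We call $\M$ the \emph{global} matroid. In the submodular case we also allow \emph{personal} matroids $\M_i$ on $E_i$, and then require $S\cap E_i$ to be independent in $\M_i$ for each $i$. The maximum of $g(v(S))$ over feasible $S$ is denoted by $\OPT$.

Matroids are given by independence oracles and valuations by value oracles. In the additive case, $g$ is given by an oracle for its coefficients together with one monomial of its support. In the submodular case we assume that $g$ can be evaluated exactly. All values and coefficients are integers of size at most $2^L$, and polynomial time means polynomial in $n$, $m$, $L$ and $1/\eps$.

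For a matroid $\N$, let $r_\N$ be its rank function, $P(\N)$ its independence polytope, and $b_\N(z)=\sum_{B\text{ basis}}z^B$ its basis polynomial. Here $z^B=\prod_{j\in B}z_j$, and more generally $z^p=\prod_jz_j^{p_j}$ with $0^0=1$. We regard a contraction $\M/I$ as a matroid on $E$ in which the elements of $I$ are loops. The symbols $\circ$, $\vee$ and $\wedge$ denote coordinatewise product, maximum and minimum. Standard facts on matroids can be found in \cite{Sch03}.

A homogeneous polynomial with nonnegative coefficients is \emph{Lorentzian} if it and all its iterated derivatives in nonnegative directions are zero or log-concave on the positive orthant.

\begin{fact}[\cite{BH20,AOV18}]\label{fact:lor}
\leavevmode
\begin{enumerate}
\item[(a)] Lorentzian polynomials are closed under products, derivatives in nonnegative directions, substitutions $z\mapsto Az$ with $A\ge0$, and taking the multiaffine part.
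\item[(b)] Every $b_\N$ is Lorentzian. The support of a nonzero multiaffine Lorentzian polynomial is the set of bases of a matroid.
\item[(c)] The Hessian of a Lorentzian quadratic has at most one positive eigenvalue.
\item[(d)] If $f$ is Lorentzian of degree $k\ge2$, then $f\,\partial_a\partial_bf\le2(1-1/k)\,\partial_af\,\partial_bf$ on the nonnegative orthant.
\item[(e)] A multiaffine Lorentzian polynomial of degree $k$ is a limit of such polynomials in which every $k$-set has a positive coefficient.
\end{enumerate}
\end{fact}

A polynomial is \emph{real stable} if it has no zero with all coordinates in the open upper half-plane. A real stable welfare polynomial is Lorentzian~\cite{BH20}, and it satisfies the stronger inequality $g\,\partial_a\partial_bg\le\partial_ag\,\partial_bg$~\cite{Bra07}.

\subsection{Results}
Table~\ref{tab:results} lists our factors for \eqref{eq:problem} next to the closest earlier ones. In terms of the polynomial itself, the first row says that every multiaffine Lorentzian polynomial of degree $d$ can be maximized over the bases of a matroid of any rank within a factor $(1+\eps)(2\ee)^d$. For comparison, the inequality of \cite{AOV18} estimates the optimal determinant within $\ee^{2r}$ for a matroid of rank $r$, without finding a solution (see \cite{MNST20}).

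\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|p{4.1cm}|l|}
\hline
\textbf{Valuations}&\textbf{Polynomial}&\textbf{Matroids}&\textbf{Closest earlier result}&\textbf{This paper}\\\hline
Additive&Lorentzian&global&$O(1)$ for real stable and basis polynomials \cite{IR26}&$2\ee+\eps$ [Thm \ref{thm:add}]\\\hline
Submodular&real stable&global, personal&$O(1)$ for additive valuations and a global matroid \cite{IR26}&$O(1)$ [Thm \ref{thm:sub}]\\\hline
Submodular&product&global&$3.56+\eps$ without side constraints \cite{BFHLZ25}&$4+\eps$ [Thm \ref{thm:nsw}]\\\hline
Submodular&product&global, personal&$6+\eps$ for capacities \cite{GSVVY24}&$6+\eps$ [Thm \ref{thm:nsw}]\\\hline
\end{tabular}
\caption{Approximation factors. Our algorithms in the first two rows are randomized, and those in the last two are deterministic.}\label{tab:results}
\end{table}

\subsection{Techniques}
Call an independent set a \emph{matching} if it has at most $d$ elements and at most one from each agent. The lesson we take from \cite{GKK20} for submodular valuations is that the matching should be handled apart from the rest of the solution. It should be undone and chosen again once the rest is known.

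\medskip\noindent\textbf{Additive valuations.} We start from a concave program. Its variables are a fractional matching $p$ and a fractional solution $x\ge p$ that contains it. We keep $p$ and rebuild the rest of the solution around it, in levels ordered by how much of the matroid's capacity $p$ uses. We prove that a suitable random basis $S$ respecting these levels has expected value about $(2\ee)^{-d}\,\OPT$ or more, whatever the rank of $\M$. This is not yet an algorithm.

\begin{example}\label{ex:cycle}
Place $n$ agents and $n$ items alternately on a cycle. Each agent has value $1$ for each of her two neighbors and $0$ for other items. If every item goes to a random neighbor, then the product of the valuations is $1$ with probability $2^{1-n}$, and $0$ otherwise. The expectation is within $2^{n}$ of $\OPT$, but polynomially many trials almost surely all give $0$.
\end{example}

We therefore release $p$ and draw an integral matching $B$ jointly with a basis $S\supseteq B$, weighting the pair by the value of $B$. This biases $S$ by its own value. Drawing the pair is a weighted version of sampling common bases of two matroids.

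\medskip\noindent\textbf{Submodular valuations.} Here we follow the three phases of \cite{GKK20}. We reserve a matching $H$, choose a set $I$ in $\M/H$, and then release $H$ and re-match in $\M/I$. As in \cite{GHLVV23}, one reserved matching is enough and $I$ is found by local search. The main step is to show that committing to $I$ does little harm to the final matching. For $\NSW$ without constraints this is done with alternating paths. They are not available here, since the value of a matching is not a product over its elements and $H$ is only approximately optimal. Lemma~\ref{lem:rematch} instead uncrosses two price vectors, one for the first matching problem and one for the last.

\subsection{Further Related Work}
The first constant factor for additive $\NSW$ is due to Cole and Gkatzelis~\cite{CG18}, and real stable polynomials were brought to that problem in \cite{AOSS17}. With demand queries, a constant factor is known for subadditive valuations~\cite{DLRV24}. For determinants under general matroids, the best algorithm before this year had factor $d^{O(d)}$ for the value of $g$~\cite{BLPS22}.

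Several of our tools come from earlier work. The concave program is a variant of those in \cite{NS16,AO17,SV17,MNST20}. Lemma~\ref{lem:cap} is the inequality of \cite{AOV18} with $\ee^2$ improved to $2\ee$, and it uses the same induction, which goes back to Gurvits~\cite{Gur06}. The levels are those of Fujishige's lexicographically optimal base~\cite{Fuj80}.

Our sampler uses near-perfect states and annealing with learned weights, following Jerrum, Sinclair and Vigoda~\cite{JSV04}. A recent preprint~\cite{OAI26} gives an approximation scheme for counting the common bases of two matroids. We understand the idea behind Lemma~\ref{lem:transport}, moving a defect through pairs of elements and bounding the cost by the signatures of quadratics, to come from that work, and we do not claim it. Its main theorem is stated for unweighted matroids, so we prove the Lorentzian version in full.

\medskip\noindent\textbf{Organization of the paper:} Sections~\ref{sec:add} and~\ref{sec:sub} treat additive and submodular valuations. Section~\ref{sec:sample} proves the sampling theorem used in Section~\ref{sec:add}. Section~\ref{sec:special} covers $\NSW$ and other special cases, and Section~\ref{sec:concl} lists what remains open.

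\section{Additive Valuations}\label{sec:add}
This section describes $\AlgA$ and proves the following guarantee.

\begin{theorem}\label{thm:add}
Let $g$ be Lorentzian, let the valuations be additive, and let $\eps\in(0,1)$. Then $\AlgA$ runs in polynomial time, and with probability at least $0.9$ it returns an independent set $S$ of $\M$ with $g(v(S))\ge(1-\eps)(2\ee)^{-d}\,\OPT$.
\end{theorem}

\subsection{Algorithm}
Substitute $\sum_{j\in E_i}v_i(j)z_j$ for the $i$-th variable of $g$. The result $G(z)=\sum_Bc_Bz^B$ is a multiaffine Lorentzian polynomial of degree $d$ with $G(\one_S)=g(v(S))$. Starting from the given monomial, single exchanges yield an independence oracle for the support matroid of $g$, and hence for that of $G$. Matroid intersection then decides whether $\OPT>0$, which we assume from now on.

For a polynomial $f$, let $\capa_p(f)=\inf_{z>0}f(z)/z^p$. Phase 1 approximately maximizes $x^p\capa_p(G)$ over
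\[
\K=\{(x,p):\ x\in P(\M),\ \ p\le x,\ \ p\in\operatorname{conv}\{\one_B:c_B>0\}\}.
\]

Phase 2 deletes all elements with $p_j=0$, which changes neither $x^p$ nor $\capa_p(G)$. It then builds a chain $\emptyset=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_h=E$. The set $A_l$ is an inclusion-maximal maximizer, over $A\supsetneq A_{l-1}$, of the density
\[
\frac{p(A\setminus A_{l-1})}{r_\M(A)-r_\M(A_{l-1})}.
\]
No loops remain and every $A_l$ is a flat, so the denominators are positive. The chain is computable by submodular function minimization~\cite{Fuj80}. For $j\in A_l\setminus A_{l-1}$, let $q_j$ be the maximum density at step $l$, and put $\bar x_j=p_j/q_j$. Let $\N=\bigoplus_l(\M|A_l)/A_{l-1}$, where the $l$-th summand has ground set $A_l\setminus A_{l-1}$. Every basis of $\N$ is independent in $\M$.

\begin{algorithm}[ht]
\DontPrintSemicolon
$\eta\leftarrow\eps/7$\;
\textbf{Phase 1:} Find $(x,p)\in\K$ with $x^p\capa_p(G)\ge\ee^{-3\eta}\,\OPT$.\;
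\textbf{Phase 2:} Compute $\N$ and $\bar x$ from $p$. Find $\lambda>0$ with $b_\N(\lambda)\le\ee^{\eta}\lambda^{\bar x}\capa_{\bar x}(b_\N)$.\;
\textbf{Phase 3:} Draw $O(1/\eta)$ pairs $(B,S)$, where $S$ is a basis of $\N$ and $B\subseteq S$, with probability approximately proportional to $c_B\lambda^S$.\;
Return the drawn set $S$ with the largest estimate of $G(\one_S)$.\;
\caption{$\AlgA$ for additive valuations}
\end{algorithm}

\subsection{Notation}
Suppose that $2k$ variables are grouped into $k$ pairs. A \emph{transversal} is a set containing exactly one variable of each pair. For a multiaffine polynomial $f$ in these variables, $Z(f)$ denotes the sum of the coefficients of the transversals. We write $e_k$ for the elementary symmetric polynomial of degree $k$. It is the basis polynomial of a uniform matroid, and so is Lorentzian.

\subsection{Analysis}
We first check that replacing $x$ by $\bar x$ loses nothing. Lemmas~\ref{lem:levels} and~\ref{lem:mean} use only the conditions
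\begin{equation}\label{eq:xp}
x\in P(\M),\qquad 0\le p\le x,\qquad p(E)=d.
\end{equation}

\begin{lemma}\label{lem:levels}
We have $0<q_j\le1$ for all $j$, and $q(S)=d$ for every basis $S$ of $\N$. Moreover, $\bar x$ lies in the base polytope of $\N$, and $\bar x^{\,p}\ge x^p$.
\end{lemma}
\begin{proof}
The first density is at most $1$ because $p\in P(\M)$. The densities decrease along the chain, since otherwise $A_{l+1}$ would have been chosen in place of $A_l$. A basis of $\N$ has $r_\M(A_l)-r_\M(A_{l-1})$ elements in level $l$, so $q(S)=p(E)=d$. For $X\subseteq A_l\setminus A_{l-1}$, the choice of $A_l$ gives $\bar x(X)\le r_\M(X\cup A_{l-1})-r_\M(A_{l-1})$, with equality for the whole level. Thus $\bar x$ is in the base polytope. By the greedy algorithm, the maximum $q$-weight of an independent set of $\M$ is $d$. Hence
\[
\sum_jp_j\log\frac{x_j}{\bar x_j}\le\sum_jp_j\Big(\frac{x_j}{\bar x_j}-1\Big)=\ip qx-d\le0.\qedhere
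\]
\end{proof}

\begin{lemma}\label{lem:cap}
Let $f$ be a multiaffine Lorentzian polynomial of degree $k$ in the pairs $(y_j,z_j)$, $j\in[k]$, and let $p\in[0,1]^k$. Then
\[
Z(f)\ \ge\ \prod_j\Big(\frac{p_j}{2\ee}\Big)^{p_j}\cdot\inf_{y,z>0}\frac{f(y,z)}{y^pz^{\one-p}}.
\]
\end{lemma}
\begin{proof}
Consider one pair $(y,z)$ with exponent $t\in[0,1]$, and fix positive values for all other variables. Then $f=a_0+a_1y+a_2z+a_3yz$, and Fact~\ref{fact:lor}(d) at $y=z=0$ gives $a_0a_3\le2a_1a_2$. (If $k=1$, then $a_3=0$.) Let $K=\inf_{y,z>0}f/(y^tz^{1-t})$. Replacing $(y,z)$ by $(sy,sz)$ and taking the infimum over $s>0$, we get
\[
K=\inf_{y,z>0}\frac{a_1y+a_2z+2\sqrt{a_0a_3yz}}{y^tz^{1-t}}
\le\inf_{y,z>0}\frac{(\sqrt{2a_1y}+\sqrt{a_2z})^2}{y^tz^{1-t}}
=\frac{(2a_1)^ta_2^{1-t}}{\big(t^t(1-t)^{1-t}\big)^2}.
\]
By the weighted AM--GM inequality, $a_1^ta_2^{1-t}\le(a_1+a_2)\,t^t(1-t)^{1-t}$. Also $(1-t)^{1-t}\ge\ee^{-t}$. Therefore $a_1+a_2\ge(t/2\ee)^tK$.

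As a polynomial in the other variables, $a_1+a_2=(\partial_y+\partial_z)f|_{y=z=0}$ is multiaffine and Lorentzian of degree $k-1$, and its transversal sum is $Z(f)$. The lemma follows by induction on $k$.
\end{proof}

The next lemma bounds the value of a random basis of $\N$. The loss depends on $d$ and not on the rank, because $q$ sums to exactly $d$ on every basis.

\begin{lemma}\label{lem:mean}
For every $\lambda>0$,
\[
\sum_{S\text{ basis of }\N}\lambda^S\,G(\one_S)\ \ge\ (2\ee)^{-d}\,x^p\capa_p(G)\cdot\lambda^{\bar x}\capa_{\bar x}(b_\N).
\]
\end{lemma}
\begin{proof}
Let $r$ be the rank of $\N$. By Lemma~\ref{lem:levels}, $r\ge d$. The polynomial $b^*(z)=\sum_S\lambda^Sz^{E\setminus S}$ is a rescaling of the basis polynomial of the dual of $\N$, so it is Lorentzian. So is the multiaffine part of $e_{r-d}(z)\,b^*(z)$, which equals
\[
F(z)=\sum_S\lambda^S\sum_{B\subseteq S,\ |B|=d}z^{E\setminus B}.
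\]
The left side of the lemma is the transversal sum of $G(y)F(z)$. By Lemma~\ref{lem:cap}, it is at least
\begin{equation}\label{eq:mean}
(2\ee)^{-d}\,p^p\capa_p(G)\capa_{\one-p}(F).
\end{equation}

Fix a basis $S$. By Lemma~\ref{lem:levels}, the restriction of $q$ to $S$ is a convex combination $\sum_B\theta_B\one_B$ of $d$-subsets of $S$. For $w\in\R_{>0}^S$, log-concavity of $e_d$ gives $e_d(q\circ w)\ge\prod_B(w^B)^{\theta_B}=\prod_{j\in S}w_j^{q_j}$. Take $w_j=1/(q_jz_j)$ and put $u_j=(q_jz_j)^{-q_j}$. Then $\sum_{B\subseteq S,|B|=d}1/z^B\ge u^S$. Since $q\circ\bar x=p$, we obtain
\[
\frac{F(z)}{z^{\one-p}}\ \ge\ z^p\,b_\N(\lambda\circ u)\ \ge\ z^p\,\lambda^{\bar x}u^{\bar x}\capa_{\bar x}(b_\N)\ =\ q^{-p}\,\lambda^{\bar x}\capa_{\bar x}(b_\N).
\]
Substitute this in \eqref{eq:mean} and use $p^pq^{-p}=\bar x^{\,p}\ge x^p$.
\end{proof}

Since $\bar x$ is in the base polytope, $\capa_{\bar x}(b_\N)\ge1$ by AM--GM. We may therefore divide by $b_\N(\lambda)$ and let $b_\N(\lambda)/\lambda^{\bar x}$ tend to its infimum. This gives the following statement, which holds for real coefficients and values as well.

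\begin{corollary}\label{cor:gap}
If $(x,p)$ satisfies \eqref{eq:xp}, then some independent set $S$ has $G(\one_S)\ge(2\ee)^{-d}x^p\capa_p(G)$.
\end{corollary}

We turn to the implementation. We use the following result of \cite{ALOV19}. Given the coefficient oracle of a multiaffine Lorentzian polynomial and one set in its support, one can sample a set with probability proportional to its coefficient, and estimate the sum of the coefficients, to inverse polynomial accuracy in randomized polynomial time.

\begin{lemma}\label{lem:compute}
Phases 1 and 2 can be carried out in polynomial time, with failure probability at most $0.01$.
\end{lemma}
\begin{proof}
We first show that capacities can be approximated on a cube of polynomial size. Let $f=\sum_Bf_Bz^B$ have positive integer coefficients on the bases of a matroid with rank function $r$, and let $p$ lie in its base polytope. Given $y\in\R^E$, let $X_l$ index its $l$ largest coordinates, and let $\Delta_l\ge0$ be the gap between the $l$-th and $(l+1)$-st largest. Then
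\[
\log f(\ee^y)-\ip py=\sum_l\Delta_l\big(r(X_l)-p(X_l)\big)+\log\sum_Bf_B\,\ee^{-\sum_l\Delta_l(r(X_l)-|B\cap X_l|)}.
\]
Replace each $\Delta_l$ by $\min(\Delta_l,\Gamma)$, where $\Gamma=\log(f(\one)/\eta)$. The first sum does not increase. The sum over $B$ was at least $1$, because of the greedy basis, and each term that changes is afterwards at most $f_B\ee^{-\Gamma}$. So the expression grows by at most $\eta$. Hence its minimum over $y\in[0,m\Gamma]^E$ is at most $\log\capa_p(f)+\eta$.

For Phase 1, consider
\[
\Lambda(x,p;z)=\log G\big((x+\tfrac\eta m\one)\circ\ee^z\big)-\ip pz,
\]
which is concave in $(x,p)\in\K$ and convex in $z$. Since $p\le x$, we have $0\le\sum_jp_j\log(1+\frac{\eta}{mx_j})\le\eta$, where terms with $p_j=0$ are omitted. Together with the previous paragraph, this gives a cube $Q$ of polynomial size such that
\[
\log\big(x^p\capa_p(G)\big)\ \le\ \min_{z\in Q}\Lambda(x,p;z)\ \le\ \log\big(x^p\capa_p(G)\big)+2\eta\qquad\text{on }\K.
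\]
For an optimal set $O$, take $x=\one_O$ and $p=\sum_{B\subseteq O}c_B\one_B/\OPT$. Then AM--GM gives $G(z)\ge\OPT\cdot z^p$. So the max-min value of $\Lambda$ is at least $\log\OPT$, and it suffices to find a saddle point up to error $\eta$.

The partial derivatives of $\Lambda$ are $\mu_j/(x_j+\eta/m)$, $-z_j$ and $\mu_j-p_j$. Here $\mu_j$ is the probability that $j$ lies in a set drawn from the rescaled polynomial $G$. These derivatives are polynomially bounded, and sampling estimates them to any inverse polynomial accuracy. Projected gradient descent--ascent with averaging therefore finds the saddle point in polynomially many steps~\cite{NJLS09}. Projections onto $\K$ take polynomial time, as $\K$ is a rational polytope with a separation oracle~\cite{GLS88}.

In Phase 2, the same method minimizes $\log b_\N(\ee^y)-\ip{\bar x}y$ over a cube, with $\eta/3$ in place of $\eta$. We take $\lambda$ to be a rational approximation of $\ee^y$.
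\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
Let $V=\sum_S\lambda^SG(\one_S)/b_\N(\lambda)$. If Phases 1 and 2 succeed, then Lemma~\ref{lem:mean} gives $V\ge\ee^{-4\eta}(2\ee)^{-d}\,\OPT$.

For Phase 3, let $b^*$ and $r$ be as in the proof of Lemma~\ref{lem:mean}, and consider the Lorentzian polynomial
\[
f=G(y)\cdot b^*(z)\cdot e_{r-d}(u)\cdot\prod_{j\in E}e_2(y'_j,z'_j,u'_j).
\]
Pair each unprimed variable with its primed copy. There are $3|E|$ pairs, and $f$ has degree $3|E|$. A transversal in the support of $f$ contains exactly one of $y_j,z_j,u_j$ for each $j$. It thus describes a partition of $E$ into $B$, $E\setminus S$ and $S\setminus B$, and its coefficient is $c_B\lambda^S$. Such a transversal exists because $V>0$. We find one by computing $B$ with matroid intersection and extending it to a basis of $\N$. Theorem~\ref{thm:sample} now draws $(B,S)$ with total variation error $\eta/4$.

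Under the exact distribution, $S$ has probability $\lambda^SG(\one_S)/(V\,b_\N(\lambda))$. The sets with $G(\one_S)<\ee^{-\eta}V$ therefore have total probability at most $\ee^{-\eta}\le1-\eta/2$. Each draw has value at least $\ee^{-\eta}V$ with probability at least $\eta/4$, so one of $O(1/\eta)$ draws does with probability $0.99$. Estimating all the values within a factor $\ee^{\eta}$, with failure probability $0.01$, loses another $\ee^{2\eta}$. Finally, $\ee^{-7\eta}\ge1-\eps$.
\end{proof}

\section{Submodular Valuations}\label{sec:sub}
We now describe $\AlgS$, which allows submodular valuations and personal matroids. We have not tried to optimize the constant.

\begin{theorem}\label{thm:sub}
Let $g$ be real stable and let the valuations be submodular. Then $\AlgS$ runs in polynomial time, and with probability at least $0.8$ it returns a feasible set $S$ with $g(v(S))\ge C^{-d}\,\OPT$, where $C=3\cdot10^7$.
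\end{theorem}

\subsection{Algorithm}
Delete the loops of the personal matroids, and let $\M'$ be their direct sum. Put $\kappa=2$ if there are personal matroids, and $\kappa=1$ otherwise. For a matroid $\N$ on $E$ and a vector $a\in\R_+^n$, define
\[
\opt_\N(a)=\max\{g(a\vee v(T)):\ T\text{ is a matching of }\N\}.
\]
A matching is \emph{$\alpha$-approximate} for $\opt_\N(a)$ if it attains at least a $1/\alpha$ fraction of this value. Lemma~\ref{lem:match} below finds one with $\alpha=11^d$. Let $\eta\in(0,1)$ be a parameter, and set $\xi=\eta/g((2^L+1)\one)$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\textbf{Phase 1:} Reserve an $\alpha$-approximate matching $H$ for $\opt_\M(0)$.\;
\textbf{Phase 2:} Start from $I=\emptyset$. While possible, add one element to $I$ and remove at most $\kappa$, so that $I$ stays independent in $\M/H$ and in $\M'$, and $g(\xi\one+v(I))$ grows by a factor greater than $1+\eta$.\;
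\textbf{Phase 3:} Release $H$. Find an $\alpha$-approximate matching $T$ for $\opt_{\M/I}(v(I))$.\;
Give each agent $i$ the better of $I\cap E_i$ and $T\cap E_i$, and return the union $S$.\;
\caption{$\AlgS$ for submodular valuations}
\end{algorithm}

The output is contained in $I\cup T$, so it is independent in $\M$. Each agent receives her part of $I$ or at most one element, so the personal constraints hold too. Also $v(S)=v(I)\vee v(T)$. The objective of Phase 2 stays between $\xi^d$ and $g((2^L+1)\one)$, so the number of steps is polynomial in the input size and $1/\eta$.

\subsection{Notation}
We assume $\OPT>0$. A bundle of positive value contains an element of positive value, so $\opt_\M(0)>0$. By integrality, $g(v(H))\ge1$. From now on $I$ is the set at the end of Phase 2, and $b=\xi\one+v(I)$.

For $y>0$ let $\pi(y)=\nabla\log g(y)$. Homogeneity gives $\ip{\pi(y)}y=d$, and multiaffinity gives $\pi_i(y)y_i\le1$. Since $g$ is real stable, each $\pi_i$ is nonincreasing in every coordinate. Hence $\log g$ is submodular, and by continuity
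\begin{equation}\label{eq:logsub}
g(y\vee y')\,g(y\wedge y')\le g(y)\,g(y')\qquad(y,y'\ge0).
\end{equation}
As $g$ is homogeneous and log-concave, $g^{1/d}$ is concave. Its tangent plane at $y$ gives
\begin{equation}\label{eq:tangent}
g(y')\le g(y)\,\big(\ip{\pi(y)}{y'}/d\big)^d\qquad(y>0,\ y'\ge0).
\end{equation}

Given a set $U\subseteq E$ and prices $w\in\R_+^U$, let $u(w)_i=\max_{j\in U\cap E_i}v_i(j)\ee^{-w_j}$, or $0$ if $U\cap E_i=\emptyset$. Let $\rho_\N(w)=\int_0^\infty r_\N(\{j:w_j>t\})\,dt$. This is the largest total price of a subset of $U$ that is independent in $\N$. Define
\[
D_{\N,a}(w)=\ee^{\rho_\N(w)}\,g(a\vee u(w)).
\]
Multiplying one variable of $g$ by $s\ge1$ multiplies its value by at most $s$. Therefore
\begin{equation}\label{eq:weak}
g(a\vee v(T))\le\ee^{w(T)}g(a\vee u(w))\le D_{\N,a}(w)\qquad\text{for every matching }T\subseteq U\text{ of }\N.
\end{equation}

\subsection{Analysis}
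The first lemma shows that good matchings can be computed, and that prices nearly certify their value.

\begin{lemma}\label{lem:match}
Let $\N$ be a matroid on $E$, let $a\ge0$, and put $\alpha=11^d$ and $\beta=46^d$.
\begin{enumerate}
\item[(i)] If $a$ is integral, an $\alpha$-approximate matching for $\opt_\N(a)$ can be found in polynomial time with probability at least $0.9$.
\item[(ii)] If $|U|\le2d$ and $U$ contains a matching $H$ of $\N$ with $g(v(H))>0$, then $\inf_{w\ge0}D_{\N,a}(w)\le\beta\opt_\N(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be independent in $\N$. Expand $g(a+\sum_{j\in X}v(\{j\}))$ by multiaffinity into one term for each $T\subseteq X$. The term of $T$ vanishes unless $T$ is a matching, and then it is at most $g(a\vee v(T))$. Hence
\begin{equation}\label{eq:expand}
g\Big(a+\sum_{j\in X}v(\{j\})\Big)\le2^{|X|}\max\{g(a\vee v(T)):T\subseteq X\text{ a matching}\}.
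\end{equation}
Form an additive instance in which every element keeps its singleton value, and each agent $i$ has one more \emph{dummy} element of value $a_i$.

(i) Use the direct sum of $\N$, truncated to rank at most $d$, and the free matroid on the dummies. The optimum of this instance is at least $\opt_\N(a)$. Apply Theorem~\ref{thm:add} with $\eps=0.01$, and keep the best non-dummy element of each agent. By \eqref{eq:expand}, the loss is at most $(4\ee)^d/0.99\le11^d$.

(ii) Let $\N'$ be the direct sum of $\N|U$ and the free matroid on the dummies, and let $G\ne0$ be the polynomial of the additive instance on this ground set. Let $\mathcal B$ be the family of independent $d$-sets of $\N'$. For $p\in\operatorname{conv}\{\one_B:B\in\mathcal B\}$, let $x$ equal $p$ on $U$ and $1$ on the dummies. Then $x^p\ge\ee^{-|U|/\ee}\ge2.1^{-d}$. Corollary~\ref{cor:gap} and \eqref{eq:expand} give
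\[
\capa_p(G)\le(2.1\cdot2\ee\cdot4)^d\opt_\N(a)\le\beta\opt_\N(a).
\]
By the minimax theorem,
\[
\sup_p\ \log\capa_p(G)=\inf_{w}\Big(\log G(\ee^{-w})+\max_{B\in\mathcal B}w(B)\Big),
\]
where $w$ ranges over all real vectors. It remains to bound the bracket from below.

The bracket is unchanged when a constant is added to $w$. So we may assume that the $d$-th element chosen by the greedy algorithm for $\N'$ has weight $0$. Let $\hat w$ be the restriction of $w\vee0$ to $U$, and let $s$ be the sum of $w\vee 0$ over the dummies. Then $\max_Bw(B)=\rho_\N(\hat w)+s$. By monotonicity and multiaffinity, $G(\ee^{-w})\ge\ee^{-s}g(a\vee u(\hat w))$. So the bracket is at least $\log D_{\N,a}(\hat w)$.
\end{proof}

The next lemma is the reason for reserving $H$. Whatever the agents receive elsewhere, leaving room for $H$ also leaves room for a nearly best matching.

\begin{lemma}\label{lem:rematch}
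For every $a\ge0$, we have $\opt_\M(a)\le\alpha\beta^2\opt_{\M/I}(a)$.
\end{lemma}
\begin{proof}
Let $\N=\M/I$, let $T^*$ attain $\opt_\M(a)$, and take $U=H\cup T^*$. We claim that for all $w,w'\in\R_+^U$,
\begin{equation}\label{eq:uncross}
D_{\N,0}(w\vee w')\cdot D_{\M,a}(w\wedge w')\ \le\ D_{\M,0}(w)\cdot D_{\N,a}(w').
\end{equation}
Submodularity of $r_\M$, applied to $X$ and $X'\cup I$, gives $r_\N(X\cup X')+r_\M(X\cap X')\le r_\M(X)+r_\N(X')$. Integrating over the level sets of $w$ and $w'$, we get
\[
\rho_\N(w\vee w')+\rho_\M(w\wedge w')\le\rho_\M(w)+\rho_\N(w').
\]
Next put $y=u(w)$ and $y'=a\vee u(w')$. Then $u(w\vee w')\le y\wedge y'$ and $a\vee u(w\wedge w')=y\vee y'$. So \eqref{eq:logsub} completes the proof of \eqref{eq:uncross}.

Since $I$ is independent in $\M/H$, the set $H$ is a matching of $\N$. By \eqref{eq:weak}, the left side of \eqref{eq:uncross} is at least $g(v(H))\opt_\M(a)$. By Lemma~\ref{lem:match}(ii), the infimum of the right side is at most
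\[
\beta^2\opt_\M(0)\opt_\N(a)\le\alpha\beta^2g(v(H))\opt_\N(a).
\]
Dividing by $g(v(H))>0$ proves the lemma.
\end{proof}

We now show that $I$ accounts for all but $O(d)$ elements of an optimal solution $O$.

\begin{lemma}\label{lem:local}
There is a set $T'\subseteq O$, with $|T'|\le(1+2\kappa)d$ and at most one element per agent, such that $\OPT\le(2+2\kappa+2\eta m)^d\,g(b\vee v(T'))$.
\end{lemma}
\begin{proof}
Augmenting $H$ from $O$ gives a set $O'\subseteq O$ that is independent in $\M/H$, with $|O\setminus O'|\le d$. Apply the bijective exchange property~\cite{Bru69} to bases extending $I$ and $O'$, in each of the $\kappa$ matroids of Phase 2. For every $j\in O'\setminus I$ this gives a set $R_j\subseteq I$ of size at most $\kappa$, such that $I-R_j+j$ is independent in these matroids. Each element of $I$ lies in at most $\kappa$ of the sets $R_j$.

Order $I$ arbitrarily, and assign to each element its marginal value over the earlier ones. Let $\delta^j\in\R_+^n$ record, for each agent, the total value assigned to her elements in $R_j$. For $j\in E_i$, define
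\[
\ell_j=\ip{\pi(b)}{\delta^j},\qquad\gamma_j=\pi_i(b)\,v_i(j\mid I).
\]
Then $\sum_j\ell_j\le\kappa\ip{\pi(b)}{v(I)}\le\kappa d$.

By submodularity, $\xi\one+v(I-R_j+j)$ is at least the positive vector $b-\delta^j$ with its $i$-th coordinate raised by $v_i(j\mid I)$. Applying $\prod(1-t_l)\ge1-\sum t_l$ to each monomial gives $g(b-\delta^j)\ge(1-\ell_j)g(b)$. Raising the $i$-th coordinate multiplies $g$ by $1+\pi_i(b-\delta^j)v_i(j\mid I)\ge1+\gamma_j$. Since Phase 2 has stopped,
\[
(1-\ell_j)(1+\gamma_j)\le1+\eta.
\]

Let $Y=\{j\in O'\setminus I:\ell_j\le1/2\}$. For $j\in Y$ the last inequality gives $\gamma_j\le2\ell_j+2\eta$. Let $X$ consist of $O\setminus O'$ and all $j\in O'\setminus I$ with $\ell_j>1/2$. Then $|X|\le(1+2\kappa)d$, and
\[
|X|+\sum_{j\in Y}\gamma_j\ \le\ d+2\sum_j\ell_j+2\eta m\ \le\ (1+2\kappa)d+2\eta m.
\]

Let $T'$ contain the best element of each nonempty set $X\cap E_i$, and put $y=b\vee v(T')$. By submodularity,
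\[
v_i(O)\le b_i+\sum_{j\in Y\cap E_i}v_i(j\mid I)+|X\cap E_i|\,y_i.
\]
Using $\pi(y)\le\pi(b)$ and $\pi_i(y)y_i\le1$, we obtain $\ip{\pi(y)}{v(O)}\le d+\sum_{j\in Y}\gamma_j+|X|$. Now apply \eqref{eq:tangent} with $y'=v(O)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
With probability at least $0.8$, both calls to Lemma~\ref{lem:match}(i) succeed. Let $T'$ be given by Lemma~\ref{lem:local}. If $|T'|\le d$, then $T'$ is a matching of $\M$. Otherwise, each monomial of $g$ involves at most $d$ elements of $T'$, so $g(b\vee v(T'))\le\binom{|T'|}d\opt_\M(b)$. In both cases $g(b\vee v(T'))\le\chi\opt_\M(b)$, with $\chi=(5\ee)^d$.

For $0\le y\le2^L\one$ we have $g(y+\xi\one)\le g(y)+\xi g(y+\one)\le g(y)+\eta$. Also $\opt_{\M/I}(v(I))\ge g(v(H))\ge1$. Hence
\[
\opt_{\M/I}(b)\le(1+\eta)\opt_{\M/I}(v(I))\le(1+\eta)\,\alpha\,g(v(S)).
\]
Combining these bounds with Lemmas~\ref{lem:rematch} and~\ref{lem:local} gives
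\begin{equation}\label{eq:final}
\OPT\ \le\ (2+2\kappa+2\eta m)^d\,(1+\eta)\,\chi\,\alpha^2\beta^2\cdot g(v(S)).
\end{equation}
For $\eta=1/(10m)$, the factor is at most $(7\cdot14\cdot11^2\cdot46^2)^d\le C^d$.
\end{proof}

\section{Sampling Transversals}\label{sec:sample}
This section proves the theorem used in Phase 3 of $\AlgA$. We write $f_S$ for the coefficient of a set $S$ of variables in $f$.

\begin{theorem}\label{thm:sample}
Let $f$ be a multiaffine Lorentzian polynomial of degree $k$ whose variables form $k$ pairs $P_1,\dots,P_k$. Suppose we are given an oracle for its coefficients, which are rationals of at most $L$ bits, and a transversal $T_0$ with $f_{T_0}>0$. Then in time polynomial in $k$, $L$ and $1/\delta$ one can draw a transversal $S$ with probability proportional to $f_S$, up to total variation error $\delta$.
\end{theorem}

\subsection{Algorithm}
For $i\ne j$, an \emph{$(i,j)$-defect} is a set that misses $P_i$, contains $P_j$, and meets every other pair once. Let $Z=Z(f)$, and let $Z_{ij}$ be the total coefficient of the $(i,j)$-defects. We call $f$ \emph{balanced} if $Z_{ij}\le2Z$ for all $i\ne j$.

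Let $\Omega$ consist of the transversals and defects with positive coefficients. For $\theta\in(0,1]$, put $\omega(S)=f_S$ for transversals and $\omega(S)=\theta f_S$ for defects. The \emph{$\theta$-walk} is the following lazy Metropolis chain on $\Omega$. With probability $1/2$ it stays at $S$. Otherwise it exchanges a uniform element of $S$ for a uniform element outside $S$. If the result $S'$ is in $\Omega$, it moves there with probability $\min(1,\omega(S')/\omega(S))$.

The algorithm starts from a rescaling of $f$ that is concentrated on $T_0$, and removes this bias in small stages. At each stage it runs the walk, estimates the ratios $Z_{ij}/Z$, and rescales the pairs to keep the polynomial balanced.

\subsection{Notation}
For a family $\mathcal F$ of $k$-sets and a real function $F$ on it, let
\[
\En_{\mathcal F}(F)=\sum_{\{S,S'\}\subseteq\mathcal F,\ |S\setminus S'|=1}\min(f_S,f_{S'})\,\big(F(S)-F(S')\big)^2.
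\]
Let $R,\{s,t\},Q_1,\dots,Q_r$ be disjoint sets of variables, with $|Q_l|=2$ and $|R|+r+1=k$. For $J\subseteq[r]$, let $[X;J]$ be the total coefficient of the sets formed by $R$, $X$, and one element of each $Q_l$ with $l\in J$. Put
\[
Z_s=[s;[r]],\qquad Z_t=[t;[r]],\qquad W=\sum_{l=1}^r[s,t;[r]-l].
\]
Let $F_s$ and $F_t$ be the $f$-weighted averages of $F$ over the sets counted by $Z_s$ and $Z_t$. Finally, let $\mathcal F$ be the family of sets $R+\tau+u$, where $\tau$ has one element of each $Q_l$, and $u\in(\{s,t\}\cup\bigcup_lQ_l)\setminus\tau$.

\subsection{Analysis}
\begin{lemma}\label{lem:transport}
If $Z_s,Z_t>0$, then $Z_sZ_t(F_s-F_t)^2\le(Z_s+Z_t+2W)\,\En_{\mathcal F}(F)$.
\end{lemma}
\begin{proof}
Both sides are continuous in $f$. By Fact~\ref{fact:lor}(e), we may assume that all $k$-sets have positive coefficients.

A \emph{node} $\sigma$ of depth $l$ is a choice of one element from each of $Q_1,\dots,Q_l$. Its \emph{slots} are $s$, $t$, and the $l$ elements not chosen. Let $J_l=\{l+1,\dots,r\}$. We define a vector $z^\sigma$ on the slots such that
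\begin{equation}\label{eq:balance}
\sum_uz^\sigma_u\,[\sigma,u;J_l]=0.
\end{equation}
At the root, take $z_s=1/Z_s$ and $z_t=-1/Z_t$. Now let $\sigma$ have depth $l-1$, write $Q_l=\{a,b\}$, and set
\[
\phi_\sigma=\sum_uz_u^\sigma\,[\sigma,a,u;J_l],\qquad w_\sigma=[\sigma,a,b;J_l].
\]
By \eqref{eq:balance}, the sum defining $\phi_\sigma$ becomes $-\phi_\sigma$ when $a$ is replaced by $b$. Both children of $\sigma$ keep the values of $z^\sigma$. The child $\sigma+a$ gives its new slot $b$ the value $-\phi_\sigma/w_\sigma$, and the child $\sigma+b$ gives its new slot $a$ the value $\phi_\sigma/w_\sigma$. This preserves \eqref{eq:balance}.

\emph{Step 1: the cost of one node.} For a node $\sigma$ of depth $l-1$ and an index $h\ge l$, define
\[
\Psi_h(\sigma)=-\sum_{u\ne u'}z_u^\sigma z_{u'}^\sigma\,[\sigma,u,u';J_{l-1}-h],
\]
where the sum is over ordered pairs of slots. We claim that $2\phi_\sigma^2/w_\sigma\le\Psi_l(\sigma)$.

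Differentiate $f$ by the variables of $R$ and $\sigma$, and apply $\sum_{c\in Q_h}\partial_c$ for each $h>l$. Then set all variables other than $a$, $b$ and the slots to zero. The result is a Lorentzian quadratic. Its Hessian $A$ has zero diagonal and entries $A_{uu'}=[\sigma,u,u';J_l]$. The vector $y=z^\sigma+(\phi_\sigma/w_\sigma)(\one_a-\one_b)$ satisfies $(Ay)_a=(Ay)_b=0$. So $y$ is $A$-orthogonal to $\one_a+\one_b$, on which the form has value $2w_\sigma>0$. By Fact~\ref{fact:lor}(c),
\[
0\ge y^\top Ay=-\Psi_l(\sigma)+2\phi_\sigma^2/w_\sigma,
\]
which proves the claim.

\emph{Step 2: the total cost.} For $h>l$ we have $\Psi_h(\sigma+a)+\Psi_h(\sigma+b)=\Psi_h(\sigma)$. Indeed, the terms with two old slots add up to $\Psi_h(\sigma)$. The terms with the new slot and an old slot $u$ involve the same coefficient $[\sigma,a,b,u;J_l-h]$ in both children, with opposite signs, so they cancel. Hence the sum of $\Psi_l$ over the nodes of depth $l-1$ equals its value at the root, which is $2[s,t;[r]-l]/(Z_sZ_t)$. With $\tau$ ranging over the leaves and $\sigma$ over the other nodes, Step 1 gives
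\begin{equation}\label{eq:energy}
\sum_{\tau}\sum_u(z_u^\tau)^2f_{R+\tau+u}=\frac1{Z_s}+\frac1{Z_t}+\sum_\sigma\frac{2\phi_\sigma^2}{w_\sigma}\le\frac{Z_s+Z_t+2W}{Z_sZ_t}.
\end{equation}

\emph{Step 3: comparing the averages.} A set of $\mathcal F$ that contains some $Q_l$ arises from exactly two leaves, with opposite values of $z$. Therefore
\[
F_s-F_t=\sum_\tau\sum_uz_u^\tau f_{R+\tau+u}\,F(R+\tau+u).
\]
For each $\tau$, let $S_\tau$ be the set $R+\tau+u$ with the largest coefficient. By \eqref{eq:balance}, we may subtract $F(S_\tau)$ from $F$ in the inner sum. Moreover,
\[
\sum_\tau\sum_uf_{R+\tau+u}\big(F(R+\tau+u)-F(S_\tau)\big)^2\le\En_{\mathcal F}(F),
\]
because two distinct sets belonging to $\tau$ intersect in $R+\tau$, so no pair is counted twice. The Cauchy--Schwarz inequality and \eqref{eq:energy} complete the proof.
\end{proof}

The \emph{label} of a transversal is the transversal itself, and the label of an $(i,j)$-defect is $(i,j)$. We only need the labels to mix. Let $\mu$ be the distribution $f_S/Z$ on transversals.

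\begin{lemma}\label{lem:mix}
Let $f$ be balanced, and start the $\theta$-walk from a distribution that is pointwise at most $2\mu$. After $\operatorname{poly}(k,1/\theta,1/\delta)$ steps, the distribution of the label is within total variation distance $\delta$ of its stationary distribution.
\end{lemma}
\begin{proof}
Normalize so that $Z=1$. Let $F(S)$ be the probability of being at $S$ after $N$ steps, divided by $\omega(S)$. By reversibility $F=P^NF_0$, where $P$ is the transition matrix and $F_0$ is the initial density. Thus $0\le F\le2$. In the inner product weighted by $\omega$ we have $\|F_0\|^2\le2$, and the spectrum of $P$ lies in $[0,1]$. Hence $\ip F{F-PF}\le2\max_{x\in[0,1]}x^{2N}(1-x)\le1/N$. For adjacent states, $\omega(S)P(S,S')\ge\theta\min(f_S,f_{S'})/(2k^2)$. So
\begin{equation}\label{eq:dir}
\En:=\En_\Omega(F)\le\frac{2k^2}{\theta N}.
\end{equation}
We extend $F$ by zero to sets with coefficient zero, which does not affect any of the sums below.

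Let $c$ and $V$ be the mean and variance of $F$ under $\mu$. Revealing the pairs one at a time gives
\[
V=\sum_{i=1}^k\sum_R\frac{Z_sZ_t}{Z_s+Z_t}(F_s-F_t)^2.
\]
Here $R$ ranges over the choices from $P_1,\dots,P_{i-1}$, we take $\{s,t\}=P_i$, and the $Q_l$ are the later pairs. Terms with $Z_sZ_t=0$ are omitted. For fixed $i$, the families $\mathcal F$ are disjoint and consist of transversals and defects. The quantities $W$ add up to at most $\sum_{l\neq i}Z_{li}\le2k$.

Fix $K\ge1$. If $W\le K(Z_s+Z_t)$, then Lemma~\ref{lem:transport} bounds the term by $(1+2K)\En_{\mathcal F}(F)$. Otherwise the term is at most $Z_s+Z_t<W/K$. Thus
\begin{equation}\label{eq:var}
V\le k(1+2K)\,\En+2k^2/K.
\end{equation}

Next suppose $Z_{ij}>0$, and let $F_{ij}$ be the $f$-weighted average of $F$ over the $(i,j)$-defects. Choose $t\in P_i$ and $a\in P_j$ so that the transversals containing both have weight at least $1/4$. Apply Lemma~\ref{lem:transport} with $R=\{a\}$, with $s$ the other element of $P_j$, and with the remaining $k-2$ pairs as the $Q_l$. Again $\mathcal F$ consists of transversals and defects. We have $Z_s=Z_{ij}\le2$, $Z_t\in[1/4,1]$ and $W\le\sum_{l\ne j}Z_{lj}\le2k$. So $Z_{ij}(F_{ij}-F_t)^2\le28k\En$. Also $(F_t-c)^2\le4V$. Therefore
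\begin{equation}\label{eq:class}
Z_{ij}(F_{ij}-c)^2\le56k\,\En+16V.
\end{equation}

Compare the distribution of the label with the measure that $c\,\omega$ induces on labels. Their $\ell_1$ distance is at most
\[
\sqrt V+\sum_{i\ne j}Z_{ij}|F_{ij}-c|\ \le\ \sqrt V+k^2\sqrt{2(56k\,\En+16V)}.
\]
By \eqref{eq:dir} and \eqref{eq:var}, this is at most $\delta$ if we choose first $K$ and then $N$ polynomially large. In that case $|c\,\omega(\Omega)-1|\le\delta$. So the $\ell_1$ distance to the stationary distribution of the label is at most $2\delta$.
\end{proof}

The last lemma tells us how to restore balance. Put $\rho_{ij}=Z_{ij}/Z$ for $i\ne j$, put $\rho_{jj}=1$, and let $M_j=\max_i\rho_{ij}\ge1$.

\begin{lemma}\label{lem:triangle}
For all $i$ and $j$, we have $M_i\,\rho_{ij}\le M_j$.
\end{lemma}
\begin{proof}
It suffices to show that $\rho_{hi}\rho_{ij}\le\rho_{hj}$. This is trivial if $h=i$ or $i=j$. Otherwise, replace both variables of each pair $P_l$ by one variable $t_l$. For every $l\notin\{h,i,j\}$, differentiate by $t_l$ and set $t_l=0$. The result is Lorentzian.

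If $h=j$, the result is $Z_{ji}t_i^2+Zt_it_j+Z_{ij}t_j^2$, and Fact~\ref{fact:lor}(c) gives $4Z_{ij}Z_{ji}\le Z^2$. If $h\ne j$, it is a cubic, whose derivative by $t_j$ is
\[
Z_{hi}t_i^2+Z_{ih}t_h^2+Zt_ht_i+2Z_{ij}t_ht_j+2Z_{hj}t_it_j.
\]
Apply Fact~\ref{fact:lor}(d) to this quadratic and the variables $t_h,t_j$, at the point $t_i=1$, $t_h=t_j=0$. It gives $Z_{hi}\cdot2Z_{ij}\le Z\cdot2Z_{hj}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Let $\zeta=1+1/(4k)$, so that $\zeta^k<1.3$. Choose a polynomially bounded integer $h$ with $\zeta^h\ge2f(\one)/f_{T_0}$. For $l=0,\dots,h$, we construct a polynomial $f^{(l)}$ from $f$ by multiplying the variables in $T_0$ by $\zeta^{h-l}$, and then multiplying both variables of each pair by a common positive factor. These common factors do not affect the distribution $\mu_l$ on transversals. In particular $\mu_h=\mu$ and $\mu_l\le2\mu_{l+1}$.

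For $f^{(0)}$ all common factors are $1$. The sets other than $T_0$ then have total coefficient at most half that of $T_0$. So $f^{(0)}$ is balanced, and the point mass at $T_0$ is at most $2\mu_0$.

Suppose that balanced polynomials $f^{(0)},\dots,f^{(l)}$ have been constructed. To sample from $\mu_l$, start at $T_0$ and run their walks one after another, with accuracy $\delta'$ and $\theta=\delta'/(2k^2)$. If a walk ends at a defect, replace it by $T_0$. Defects have stationary probability at most $\delta'$. By Lemma~\ref{lem:mix}, each walk therefore maps its ideal starting distribution to within $2\delta'$ of its target. These errors add, so the output is within $2(l+1)\delta'$ of $\mu_l$.

To construct $f^{(l+1)}$, draw fresh independent samples from $\mu_l$ in this way, and run the $1$-walk of $f^{(l)}$ from each. In its stationary distribution, the transversals have probability at least $1/(2k^2)$, and the label $(i,j)$ has $\rho_{ij}$ times that probability. By Lemma~\ref{lem:mix} and Hoeffding's inequality, polynomially many runs of inverse polynomial accuracy estimate all $\rho_{ij}$ within $0.1$, except with probability $\delta/(2h)$. This gives estimates $\hat M_j\in[0.9M_j,1.1M_j]$.

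Divide both variables of each $P_j$ by $\hat M_j$. By Lemma~\ref{lem:triangle}, the new ratios are $\rho_{ij}\hat M_i/\hat M_j\le11/9$. Then divide the variables in $T_0$ by $\zeta$. This raises each ratio by a factor of at most $1.3$, so the resulting polynomial $f^{(l+1)}$ is balanced.

Finally, sample from $\mu_h$ with error $\delta/2$. All numbers involved have polynomially many bits.
\end{proof}

\section{Special Cases}\label{sec:special}

\subsection{Submodular $\NSW$ under Matroid Constraints}
When $g$ is the product, the matching problem can be solved exactly, and most of the loss in \eqref{eq:final} disappears.

\begin{theorem}\label{thm:nsw}
Let $g(z)=\prod_{i=1}^nz_i$, and let the valuations be submodular. There is a deterministic polynomial-time $(4+\eps)$-approximation for \eqref{eq:problem} under any global matroid, and a $(6+\eps)$-approximation if there are personal matroids as well.
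\end{theorem}
\begin{proof}
We show that Lemma~\ref{lem:match} holds deterministically with $\alpha=\beta=1$. Give each agent a dummy of value $a_i$, delete all elements of value zero, and give each remaining element the logarithm of its value as its weight. Computing $\opt_\N(a)$ then amounts to choosing one element per agent, independent in the direct sum of $\N$ and the free matroid on the dummies, with maximum total weight. This is weighted matroid intersection. Sums of weights can be compared exactly by comparing products, so $\alpha=1$.

For part (ii), restrict to $U$ and the dummies. Let $\Delta$ be the product of the agents' simplices, and let $\varphi$ be the linear objective. By integrality of the matroid intersection polytope, the maximum of $\varphi(x)$ over $x\in\Delta$ with $x|_U\in P(\N|U)$ is at most $\log\opt_\N(a)$. The last constraint says that $\ip w{x|_U}\le\rho_\N(w)$ for all $w\ge0$. By the minimax theorem, the maximum equals
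\[
\inf_{w\ge0}\ \max_{x\in\Delta}\big(\varphi(x)-\ip w{x|_U}+\rho_\N(w)\big)=\inf_{w\ge0}\log D_{\N,a}(w).
\]
So $\beta=1$.

Since $d=n$, the set $T'$ of Lemma~\ref{lem:local} is already a matching, and we may take $\chi=1$. With $\eta=\eps/(10m)$ and $\eps\le1$, the $n$-th root of the factor in \eqref{eq:final} is at most $2+2\kappa+\eps$.
\end{proof}

The global matroid can express, for example, that each item is used once and that the set of allocated items is independent in a given matroid on the items. Capacities are the case of uniform personal matroids.

\subsection{Lorentzian Polynomials over Matroid Bases}
Give each agent a single element of value $1$, and extend the output of Theorem~\ref{thm:add} to a basis. This yields the completely log-concave case of the problem studied in \cite{IR26}.

\begin{corollary}
Let $g$ be a multiaffine Lorentzian polynomial of degree $d$, and let $\M$ be any matroid on its variables. In randomized polynomial time one can find a basis $S$ with $g(\one_S)\ge(1-\eps)(2\ee)^{-d}\max_{S'\text{ basis}}g(\one_{S'})$.
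\end{corollary}

For instance, let $u_1,\dots,u_n\in\mathbb Z^d$. The volume of the zonotope $\sum_iz_i[0,u_i]$ is $\sum_{|B|=d}|\det(u_B)|\,z^B$, and volume polynomials are Lorentzian~\cite{BH20}. So the largest zonotope generated by a basis of $\M$ can be approximated within $(1+\eps)(2\ee)^d$ in volume.

\section{Conclusions}\label{sec:concl}
We have shown that every multiaffine Lorentzian polynomial can be maximized over a matroid within a constant factor per degree. For real stable polynomials, releasing and re-matching extends this to submodular valuations and personal matroids.

Three questions remain. First, $\AlgA$ is randomized, whereas the algorithm of \cite{IR26} for real stable polynomials is deterministic given exact evaluations. We do not know whether the same is possible for all Lorentzian polynomials.

Second, Theorem~\ref{thm:sub} relies on real stability, in particular through \eqref{eq:logsub}. The combination of a general Lorentzian polynomial with submodular valuations is open.

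Third, the factor $2$ in $2\ee$ comes only from Fact~\ref{fact:lor}(d). It would be interesting to know whether it can be removed.

\end{document}
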